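# Stress plateaus in granular packings: exact bounds and fluctuations beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the floor stress in two-dimensional models of a granular solid has a range (plateau) of coarse graining widths, $w$, over which it is nearly independent of the resolution. In every locally rigid packing, the linear response to a point force has a plateau once it is averaged over the position of the force. No statistical assumption is needed. When contacts open, close and yield, the ensemble averaged stress under a smooth indenter has a plateau which reaches $w=0$, for loads of any magnitude. In the same nonlinear regime, the fluctuations due to random grain sizes, or to force indeterminacy in a Gaussian ensemble, are at most of order $w^{-1}$, and this exponent is attained. Plateaus of single realizations are derived as well. The reported $w^{-2/3}$ law cannot be asymptotic unless the bulk stress fluctuates anomalously.

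---

A continuum theory of a granular solid presupposes a stress field whose value does not hinge on the resolution at which it is measured. Coarse graining (CG) of the contact forces yields an exactly balanced stress at any width, $w$ [1]. This construction does not guarantee a "plateau" of widths, large enough to suppress the force fluctuations yet small enough to resolve the applied load.

Goldenberg et al. [2] found such plateaus in simulations of the linear response of frictional disks. They reported an unexplained $w^{-2/3}$ decay of the relative fluctuations. They also suggested that ensemble averaged plateaus extend to $w=0$, and that plateaus survive beyond linear response. Later simulations found plateaus in dense flows [3] and showed that the required width grows near unjamming [4]. Theories of stress correlations postulate a field theory or assume normal pressure fluctuations [5,6], or expand about a crystal with intact contacts [7]. Rigorous estimates are available for random elliptic equations, covering fluctuations [8], boundary layers [9] and averaged Green functions [10]. They rely on a coercivity which opening or yielding contacts lack; for elastoplastic networks, convergence rates have been studied numerically [11].

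In this Letter we first prove the existence of the plateau in linear response, with a bound that holds packing by packing. We then establish both suggestions of Ref. [2] for a class of nonlinear contact laws, together with the optimal fluctuation exponent. These nonlinear results require no lower bound on the stiffness.

The system is a slab, $0\le z\le h$, of period $l\ge h$ in the $x$ direction. It comprises disks whose centers, ${\bf r}_i$, are separated by a fixed minimal distance. The pairs $c=(ij)$ which touch, or may come to touch, form the reference network. Their lengths are at most one, the unit of length being a few diameters, and $h$ is large. The floor consists of immobile grains at $z=0$.

Displacements are small, so that force and torque balance are written in the reference geometry [12]. A displacement field $u$ comprises translations ${\bf u}_i$ and rotations $\theta_i$. The displacement of $i$ relative to $j$ at their contact, ${\bf e}_c[u]$, is linear in $u$ and vanishes for rigid motions. It equals ${\bf u}_i-{\bf u}_j$ in the absence of rotations. The force exerted by $i$ on $j$ is ${\bf f}_c$. The symbols $f$ and $e$ denote the lists of these vectors, with Euclidean norm $\|\cdot\|$.

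As in Ref. [2], we study the normal stress at the floor,

$$\sigma_w(x)=\sum_i t_i\,\phi_w(x_i-x),\qquad \phi_w(x)=\frac{e^{-x^2/w^2}}{\sqrt\pi\,w},\tag{1}$$

where $t_i$ is the downward force on floor grain $i$, $w\le h$, and $\phi_w$ is periodized. With $\hat\varphi(q)=\int_0^l\varphi\, e^{-iqx}dx$ and $q\in2\pi\mathbb Z/l$, one has $\hat\phi_w=e^{-q^2w^2/4}$. Let $v$ be any virtual displacement which lifts the floor grains by $\varphi(x_i)$ and vanishes on all other held grains. Multiplying the balance equations by $v$ and summing yields

$$\sum_i t_i\,\varphi(x_i)=f\cdot e[v]-W[v],\tag{2}$$

where $W[v]$ is the work of the applied loads. Below, $C$ denotes constants independent of $h$, $l$, $w$ and the load.

Consider first the linear response, ${\bf f}_c=K_c{\bf e}_c$, with normal and tangential stiffnesses in a fixed positive range and a free top surface. Rattlers are discarded. Every point of the slab (of the floor) is taken to lie within unit distance of a grain center (of a floor grain). For a region $S$ define

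$$E_u(S)=\sum_c{\bf e}_c\cdot K_c{\bf e}_c,\qquad D_u(S)=\sum_i\theta_i^2+\sum_{|{\bf r}_i-{\bf r}_j|\le4}|{\bf u}_i-{\bf u}_j|^2,$$

where only grains centered in $S$ are counted. An omitted argument means the whole slab. We call the packing *locally rigid* if it obeys Korn's inequality: for every $u$ and every disk-shaped region $B_r$ of radius $1\le r\le h/4$ centered in the slab, there is a rigid motion $\rho$ such that

$$D_{u-\rho}(B_r)\le C\,E_u(B_{2r}).\tag{3}$$

Here $\rho=0$ if $u$ vanishes on the floor and $B_{r/2}$ meets it. This holds, e.g., for triangulations of the slab whose angles are bounded away from zero. It is not expected to hold uniformly near isostaticity [4].

Apply a downward force $F_0$ to the grain nearest to $(X,h)$, and let $R_w(x)$ be the average over $X$ of the response $\sigma_w(X+x)$. There is an exponent $0<\gamma\le1/2$, depending only on the above material constants, such that in *every* locally rigid packing, and at every $x$,

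$$|R_w(x)-R_{w'}(x)|\le C\,\frac{F_0}{h}\left(\frac wh\right)^{\gamma},\qquad 1\le w'\le w\le h.\tag{4}$$

At a tolerance $\epsilon$ relative to the natural scale $F_0/h$, the plateau thus extends from the grain scale to $w\sim\epsilon^{1/\gamma}h$.

The proof combines "hole filling" [13] with the low-rank approximation of equilibrium fields [14]; Ref. [10] uses a related compactness argument. Assign to each node of a grid of mesh between $1/2$ and $1$ the translation of the nearest grain (the nearest floor grain at $z=0$), and interpolate bilinearly. The squared gradient of the interpolant, and its squared deviations from the grain displacements, are locally bounded by $CD$. The usual Poincaré and trace inequalities therefore apply, with $D$ in the role of $\int|\nabla u|^2$. For fields vanishing on the floor, covering by overlapping regions $B_r$ gives $D\le CE$, and $D(z\le r)\le CE(z\le4r)$ for $r\ge2$.

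Let $S_r$ denote either $B_r$ or the layer $z\le r$, with $4\le r\le h/64$. Suppose that $u$ is an unloaded equilibrium in $S_{16r}$, and vanishes on the floor if $S_{16r}$ reaches it. Take a cutoff $\eta$ of slope at most $2/r$, equal to one on $S_r$ and to zero outside $S_{2r-1}$. The virtual work of $\eta(u-\rho)$ vanishes, where $\rho=0$ if $S_{2r}$ meets the floor. The Cauchy–Schwarz inequality then gives

$$E(S_r)^2\le\frac{C}{r^2}\,\big[E(S_{2r})-E(S_r)\big]\sum_{i\in S_{2r}}|u_i-\rho_i|^2.\tag{5}$$

By Poincaré's inequality and Eq. (3), the last sum is at most $Cr^2E(S_{16r})$ for a suitable $\rho$. The ratio $y=E(S_r)/E(S_{16r})$ thus satisfies $y^2\le C(1-y)$, and is bounded away from one. Iteration yields, for some $0<\gamma\le1/2$,

$$E(S_r)\le C\,(r/r')^{2\gamma}E(S_{r'}),\qquad 1\le r\le r'\le h/4,\tag{6}$$

whenever the conditions on $u$ hold in $S_{r'}$.

For layers, Eq. (5) has a second consequence. Require the interpolant to have zero mean in each box of a tiling of $S_{3r}$ with mesh about $a$, where $1\le a\le r$. These are at most $Clh/a^2$ linear conditions. Under them the sum in Eq. (5) is at most $Ca^2E(S_{16r})$, so that $E(S_r)\le C(a/r)E(S_{16r})$. Six successive applications give $E(S_{h_1})\le C(a/h)^6E$, with $h_1=16^{-7}h$.

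Now consider the map which restricts top-loaded equilibria to $S_{h_1}$, in the norm $E^{1/2}$. Its rank is at most $Clh$. By the min-max principle, its $n$th singular value is at most $C\min[1,(l/hn)^{3/2}]$. Its singular values therefore sum to at most $Cl/h$.

Divide the wave numbers into bands $Q\le|q|<2Q$, with $Q=2^n/h$ and $n\ge0$, the first band including all $|q|<2/h$. Set $b=\max(1,1/Q)$. By the trace inequality, the part of the top displacement which lies in a band has squared $L^2$ norm at most $CbE$. Since $E$ equals the work of the load, a load density $p(X)$ in this band produces

$$E\le Cb\int|p|^2dX.$$

For $\varphi$ in the same band take $v=\varphi(x)(1-2z/b)_+\hat{\bf z}$, where $(\cdot)_+$ is the positive part. It deforms at most $Cb$ contacts per unit length, each by at most the local maximum of $|\varphi'|+2|\varphi|/b$. The squared maxima of a function $\psi$ over unit intervals sum to at most $C\int(|\psi|^2+|\psi'|^2)$. Hence $\|e[v]\|^2\le C(1+Q)^4b^{-1}\int|\varphi|^2$. With $\hat t(q)=\sum_it_ie^{-iqx_i}$, Eq. (2) gives

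$$\frac1l\sum_{\rm band}|\hat t(q)|^2\le C(1+Q)^4\,b^{-1}E(S_{2b}).$$

Let $T$ be the matrix which maps $\hat p$ to $\hat t$ within the band. For $2b\le h_1$, the last two inequalities, Eq. (6) and the bound on the restriction map show that its singular values sum to at most $C(1+Q)^2(b/h)^\gamma\,l/h$. The same holds for $2b>h_1$, since $T$ is then bounded and of dimension at most $Cl/h$. The moduli of the diagonal elements of a matrix sum to no more than its singular values, so

$$\frac1l\sum_{\rm band}|T_{qq}|\le\frac Ch\,(1+Q)^2\left(\frac bh\right)^\gamma.\tag{7}$$

Averaging over $X$ selects precisely these elements:

$$R_w(x)=\frac{F_0}{l}\sum_qT_{qq}\,e^{iqx-q^2w^2/4}.$$

In each band, the Gaussian factors for $w$ and $w'$ differ by at most $C\min(Q^2w^2,e^{-Q^2/4})$. After multiplication by Eq. (7), the terms decrease geometrically on either side of $Q\simeq1/w$, and those with $Q>1$ add up to at most $Ch^{-1-\gamma}$. Their sum proves Eq. (4).

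When the disorder is short ranged, the average over $X$ is not needed. Let the network be determined by independent variables attached to cells of about unit size, identically distributed along each row. Each variable affects the positions, contacts and stiffnesses only within a bounded distance. All realizations obey Eq. (3), and a uniformly random horizontal shift is applied. For a fixed force position and $\sqrt h\le w_1\le w_2\le h$,

$$\Big\langle\sup_{w_1\le w\le w_2}\big|\sigma_w(X+x)-\langle R_1(x)\rangle\big|^2\Big\rangle^{1/2}\le C\,\frac{F_0}h\left[\Big(\frac{w_2}h\Big)^\gamma+\frac{h^{1-\gamma}\sqrt{\ln h}}{w_1}\right],\tag{8}$$

where $\langle\cdot\rangle$ is the ensemble average. A single realization thus has a plateau, and the ratio of its two edges diverges with $h$.

The first term is Eq. (4). The second follows by the sensitivity method of Ref. [8]. Let $u$ be the response to the force on grain $j$, and $v$ the unloaded equilibrium with the floor lifted by the CG function. Since $K_c$ is symmetric, Eq. (2) gives $\sigma_w=F_0v_{jz}$. Comparing averages over dyadic annuli about $j$ gives $|{\bf u}_j|^2\le CD_u\ln h$. As $E_u=F_0|u_{jz}|$, it follows that $D_u\le CF_0^2\ln h$. The trial field $\phi_w(1-2z/w)_+\hat{\bf z}$ gives $E_v\le C/w^2$, and Korn's inequality for its difference from $v$ gives $D_v\le C/w^2$.

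For a region $B$ of bounded size these bounds improve to

$$D_u(B)\le Ch^{-2\gamma}F_0^2\ln h\ \ \text{(lower half)},\qquad D_v(B)\le Ch^{-2\gamma}w^{-2}\ \ \text{(upper half)}.\tag{9}$$

Indeed, Eqs. (3) and (6) control everything except the rotation $\omega_r$ of $\rho$. The latter is obtained by summing $|\omega_r-\omega_{2r}|\le CE(B_{4r})^{1/2}/r$ over dyadic radii up to $r\sim h$, where $|\omega_r|\le CD^{1/2}/h$.

Now resample one cell, and mark the new network by primes. Transfer $v'$ to the old network by giving each grain in the altered patch the translation of the nearest new grain, with floor grains keeping their prescribed values. Transfer $u$ to the new network in the same way. Insert the transferred $v'$ in Eq. (2), and subtract the work of the forces of $v'$ on the transferred $u$, which is zero. All contacts outside a bounded neighborhood $B$ of the cell cancel, leaving

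$$|\sigma_w-\sigma_w'|^2\le C\big[D_u(B)+F_0^2\big]\big[D_{v'}(B)+\max_B|\partial_x\phi_w|^2\big].$$

The term $F_0^2$ appears only for cells near the force, and the term with $\partial_x\phi_w$ only for cells near the floor.

The Efron–Stein inequality [15] bounds the variance by half the sum, over the cells, of $\langle|\sigma_w-\sigma'_w|^2\rangle$. In the upper half, Eq. (9) bounds the second factor, and the first sums to at most $CF_0^2\ln h$. In the lower half, Eq. (9) bounds the first factor. The mean of the second sums to at most $C/w^2$, since $v'$ is distributed as $v$. At a fixed shift, the standard deviation is therefore at most $CF_0h^{-\gamma}\sqrt{\ln h}/w$.

A shift within one cell amounts to moving both the force and the gauge. The former changes $\sigma_w$ by at most $CF_0h^{-\gamma}/w$, by Eq. (9). The latter changes it by at most $CF_0\sqrt{\ln h}/w^2$, by Eq. (2). For $w\ge\sqrt h$ both are within the previous bound. Finally, replacing $\phi_w$ by $\partial_w\phi_w$ multiplies these estimates by $C/w$, and integration over $w$ yields the supremum in Eq. (8).

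We now leave the linear regime, and drop the assumption of rigidity. Let ${\bf f}_c={\cal F}_c({\bf e}_c+{\bf g}_c)$, where ${\bf g}_c$ is the initial misfit (overlap or gap) of the pair. The only property of the contact law to be used is

$$|{\cal F}_c({\bf e})-{\cal F}_c({\bf e}')|^2\le k\,[{\cal F}_c({\bf e})-{\cal F}_c({\bf e}')]\cdot({\bf e}-{\bf e}').\tag{10}$$

It holds for the gradient of any convex potential whose stiffness does not exceed $k$ [16]. This includes one-sided springs, and Hertzian normal contacts continued linearly at large overlap. It also includes normal and tangential springs whose force is projected onto the Coulomb cone in the energy norm (associated friction). History dependent, non-associated sliding is not included. We assume that the load can be supported, i.e., that an equilibrium exists.

Let $P$ be the orthogonal projector on the self-stresses, i.e., the force networks which balance every free grain without any load. Consider two equilibria with the same applied forces, and with misfits $g$ and $g'$. Let $V$ be any field which equals the difference of their displacements on the held grains. Then $f-f'$ is a self-stress, and it does no work on $u-u'-V$. Summing Eq. (10) gives $\|f-f'\|^2\le k(f-f')\cdot(e[V]+g-g')$, hence

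$$\|f-f'\|\le k\,\big\|e[V]+g-g'\big\|.\tag{11}$$

This holds however many contacts open or yield. In particular, it contains the known uniqueness of the forces [12].

Take any ensemble of networks, contact laws and misfits which is invariant under horizontal translations, and for which $\langle\sum_i|t_i|\rangle$ is finite. Its geometry enters through a single number $\nu$, such that for smooth scalar fields $v$,

$$\Big\langle\sum_c[v({\bf r}_i)-v({\bf r}_j)]^2\Big\rangle\le\nu\int|\nabla v|^2d{\bf r}.\tag{12}$$

Writing each difference as a line integral shows that $\nu$ may be any upper bound on the eigenvalues of the mean fabric tensor, $\langle\sum_c{\bf r}_{ij}{\bf r}_{ij}\int_0^1ds\,\delta({\bf r}-{\bf r}_i+s{\bf r}_{ij})\rangle$, where ${\bf r}_{ij}={\bf r}_i-{\bf r}_j$. It is of order unity in a dense disordered packing. The harmonic function which equals $\varphi$ on one face of the slab, and vanishes on the other, has

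$$\int|\nabla v|^2d{\bf r}=\|\varphi\|_*^2\equiv\frac1l\sum_q\Lambda(q)|\hat\varphi(q)|^2,\qquad\Lambda(q)=q\coth qh,\tag{13}$$

with $|q|\le\Lambda\le|q|+1/h$.

Let the slab be loaded, in addition to gravity, by a lid of grains at $z=h$ which are pushed down by a smooth profile $U(x)$ of arbitrary amplitude. Denote by $m(x)=\langle\sum_it_i\delta(x-x_i)\rangle$ the mean floor stress without any coarse graining. Define $\Sigma=k\nu\|\partial_xU\|_*$, the stress scale of the nonuniform part of the indentation. Then $m$ is a square integrable function, and

$$\int_0^l dx\,\sup_{0<w'\le w}\big|\langle\sigma_{w'}(x)\rangle-m(x)\big|^2\le2\,\Sigma^2w.\tag{14}$$

The mean stress thus stays within $\epsilon\Sigma$ of $m$ for *all* widths between $0$ and $w$, except on a part of the floor of total length at most $2w/\epsilon^2$. The bound involves only the gradient of the forcing, and the correlations of the disorder are arbitrary.

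To prove it, shift the indenter by $\tau$, so that $U_\tau(x)=U(x-\tau)$. By translation invariance, this shifts $m$ by $\tau$. Use Eq. (11) with $V$ the vertical harmonic extension of $U_\tau-U$, and Eq. (2) with $v$ that of a trigonometric polynomial $\varphi$. The Cauchy–Schwarz inequality and Eq. (12) give

$$\Big|\int\varphi(x)\,[m(x-\tau)-m(x)]\,dx\Big|\le k\nu\,\|U_\tau-U\|_*\|\varphi\|_*.$$

Dividing by $\tau$, letting $\tau\to0$ (Nirenberg's difference quotient method), and optimizing over $\varphi$, one obtains

$$\frac1l\sum_q\frac{q^2}{\Lambda(q)}\,|\hat m(q)|^2\le\Sigma^2.\tag{15}$$

Consequently,

$$\int|\partial_w\langle\sigma_w\rangle|^2dx\le\Sigma^2\max_q\Big[\Lambda(q)\frac{q^2w^2}4e^{-q^2w^2/2}\Big]\le\Sigma^2\Big(\frac{0.30}w+\frac{0.19}h\Big)\le\frac{\Sigma^2}{2w}.$$

The supremum in Eq. (14) is at most the square of $\int_0^w|\partial_{w'}\langle\sigma_{w'}\rangle|\,dw'$. The $L^2$ norm of this integral is at most $\Sigma\int_0^w(2w')^{-1/2}dw'=\Sigma\sqrt{2w}$, as claimed.

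Next consider the fluctuations on a given reference network, under any prescribed load, localized or not. We treat two ensembles. In the first, the list $g$ is a function of independent standard Gaussian variables, with Lipschitz constant $g_*$, and we set $f_*=kg_*$. This covers independent Gaussian gaps, as well as independent, uniformly distributed deviations of the radii. The second is a force network ensemble [17] for rigid grains. It comprises all balanced networks which obey the no-tension and Coulomb conditions, with weight $\exp(-\|f\|^2/2f_*^2)$ in place of the customary flat one. It involves no sliding rule.

In both ensembles, $f$ is a function of standard Gaussian variables with Lipschitz constant $f_*$. In the first, this is Eq. (11). In the second it follows from Caffarelli's theorem [18], by which a Gaussian measure conditioned on a convex set is the image of that Gaussian under a contraction. Differences of force networks are self-stresses, so a linear observable $A={\bf a}\cdot f$ has Lipschitz constant $L=f_*\|P{\bf a}\|$. The Gaussian Poincaré and concentration inequalities [15] then read

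$${\rm Var}\,A\le L^2,\qquad{\rm Prob}\big(|A-\langle A\rangle|>\lambda L\big)\le2e^{-\lambda^2/2}.\tag{16}$$

For the floor stress, Eq. (2) allows the choice ${\bf a}=e[v]$, with $v$ the vertical harmonic extension of $\phi_w$. Let $\Delta\sigma_w^2$ be the variance on a given network, averaged over the networks. Equations (12), (13) and (16) yield

$$\Delta\sigma_w^2\le\nu f_*^2\|\phi_w\|_*^2=\frac{\nu f_*^2}{\pi w^2}\,\big[1+O(w/h)\big].\tag{17}$$

The right-hand side does not depend on the load. Independent floor forces would give $\Delta\sigma_w\propto w^{-1/2}$. The decay is faster because force balance turns the reading of a gauge of length $w$ into an average over an area $w^2$.

The same argument applies to the bulk stress [1], with the CG function $e^{-r^2/w^2}/\pi w^2$. When $\nu$ bounds the fabric tensor, each component has $\langle\|{\bf a}\|^2\rangle\le\nu/2\pi w^2$, so its variance is at most $\nu f_*^2/2\pi w^2$. The absence of anomalously large pressure fluctuations, a premise of Refs. [5,6], is thus derived for these sources of disorder.

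The exponent in Eq. (17) cannot be improved. Take a triangular network of spacing $d$, with weightless grains and frictionless one-sided springs of stiffness $k$, between an immobile floor and lid. Only normal components are now retained. Let the $N_c$ overlaps be independent Gaussians of standard deviation $g_*$ and common mean $f_0/k$, with $f_0\ge f_*\sqrt{2\ln N_c}$. The solution with all contacts closed is $f=f_0+kP(g-\langle g\rangle)$. Each of its forces has standard deviation at most $f_*$, so all of them are compressive with probability at least $1/2$.

The derivative of $A$ with respect to $g$, along the unit vector ${\bf n}=P{\bf a}/\|P{\bf a}\|$, equals $k\|P{\bf a}\|$ on this event. Elsewhere it is nonnegative, since $(f-f')\cdot(g-g')\ge0$. Gaussian integration by parts gives ${\rm Cov}(A,{\bf n}\cdot g)\ge g_*^2k\|P{\bf a}\|/2$, and therefore $\Delta\sigma_w\ge f_*\|P{\bf a}\|/2$.

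To bound $\|P{\bf a}\|$ from below, superpose "wheels" [19], i.e., unit compression on the six spokes about a site and unit tension on their rim. With amplitudes $\psi_i$, this gives the self-stress $s_{ij}=\psi_i+\psi_j-\psi_{i'}-\psi_{j'}$, where $i'$ and $j'$ are the common neighbors of $i$ and $j$. Its floor forces are $\frac{\sqrt3}2(2\psi_i-\psi_{i-1}-\psi_{i+1})$.

Choose $\psi=\phi_w\,\zeta(z/w)$, with $\zeta$ smooth, $\zeta(0)=1$, and $\zeta=0$ beyond $1/2$. Since $s$ consists of second differences of $\psi$, one has $\|s\|\le C/w^2$. By Eq. (2), for $C\le w\le h/C$,

$$s\cdot{\bf a}=\frac{\sqrt3}2\sum_{i\in\rm floor}(\psi_{i+1}-\psi_i)^2\ge\frac1{Cw^3}.$$

Hence $\|P{\bf a}\|\ge s\cdot{\bf a}/\|s\|\ge1/Cw$, and $\Delta\sigma_w\ge f_*/Cw$.

The above bounds combine to give a plateau for a single nonlinear realization. Consider a randomly shifted triangular reference network under the indenter $U$. Let the misfits belong to the first ensemble, with statistics and contact laws invariant under horizontal lattice translations. Any fraction of the contacts may be open or yielding, so the network which carries the load can be strongly disordered. For $d\le w_1\le w_2\le h$,

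$$\overline{\Big\langle\sup_{w_1\le w\le w_2}|\sigma_w-m|^2\Big\rangle}\le C\left[\frac{f_*^2}{w_1^2}+\Sigma^2\,\frac{w_2}l+\overline{m^2}\,e^{-2w_1^2/d^2}\right],\tag{18}$$

where the bar denotes an average along the floor. If $\sigma_0$ bounds both $\Sigma$ and the root mean square of $m$, the plateau at a root mean square tolerance $\epsilon\sigma_0$ includes

$$\max\Big[\frac{f_*}{\epsilon\sigma_0},\,d\sqrt{\ln(1/\epsilon)}\Big]\lesssim w\lesssim\min(\epsilon^2l,\,h).$$

For uniform compression $\Sigma=0$, and it extends to $w=h$.

To obtain Eq. (18), note that the oblique bonds have a fabric tensor bounded by $\sqrt3$. Each horizontal difference is the sum of the two oblique differences above it, so Eq. (12) holds with $\nu=3\sqrt3$. Equations (14) and (17) then control the mean and the fluctuations at a given shift.

It remains to bound the variance due to the shift. The position of one floor grain determines the shift, so the mean force on a grain at $x_i$ is $d\,m(x_i)$. By Poisson summation, the variance in question, integrated over $x$, is

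$$\frac1l\sum_q|\hat m(q)|^2\sum_{n\ne0}e^{-(q-2\pi n/d)^2w^2/2}.$$

The terms with $|q|\ge\pi/d$ contribute at most $C\Sigma^2d$, by Eq. (15). The others contribute at most $Ce^{-\pi^2w^2/2d^2}\int m^2dx$. For the supremum, repeat both variance estimates with $|\partial_w\hat\phi_w|\le(C/w)e^{-q^2w^2/8}$, and integrate the resulting norms over $w$. Since $d\ln^2(w_2/w_1)\le4w_2$, Eq. (18) follows.

Equation (2) also constrains the exponent reported in Ref. [2], whatever the contact law or preparation. Let $v$ be the harmonic extension of $\phi_w$ which vanishes at $z=h/2$, continued by zero above. The response to a top load is then $\sigma_w=-\int\sigma_{z\beta}\,\partial_\beta v\,d{\bf r}$, where $\sigma_{z\beta}$ is the microscopic stress response. Suppose that its covariance in the lower half of the slab is bounded, as an operator, by $\chi$, as for normal fluctuations. The full variance of $\sigma_w$ is then at most $\chi[1+O(w/h)]/\pi w^2$. A standard deviation decaying as $w^{-2/3}$ over an unbounded range would require $\chi$, in units of the grain-scale variance, to grow at least as $w^{2/3}$.

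At the opposite end, a narrow gauge senses one grain at a time. The product $w\langle\sigma_w^2\rangle$ then tends to $\langle\sum_it_i^2\delta(x-x_i)\rangle/\sqrt{2\pi}$ wherever this density is continuous, and the exponent is $-1/2$. It is natural to read the value $-2/3$, measured in a slab about twenty diameters deep, as a crossover between $-1/2$ and $-1$. This reading is not a proof, since some frictional packings do exhibit anomalous pressure fluctuations [6].

In summary, the plateau of the position averaged linear response follows from local rigidity alone, and short ranged disorder extends it to single realizations. For contacts obeying Eq. (10), the mean stress under a smooth indenter has a plateau down to zero width at any load. The fluctuations on a given network obey a sharp $w^{-1}$ bound.

The exponent $\gamma$ and the constants $C$ have not been optimized, so the bounds containing them concern large systems; for continuous elliptic media, homogenization theory gives better exponents [8,9]. In the nonlinear regime, we have bounded the variance due to the reference geometry only for the triangular network. Its control for amorphous networks, and the inclusion of history dependent sliding and finite rearrangements, remain open.

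---

[1] I. Goldhirsch and C. Goldenberg, Eur. Phys. J. E **9**, 245 (2002).

[2] C. Goldenberg, A. P. F. Atman, P. Claudin, G. Combe, and I. Goldhirsch, Phys. Rev. Lett. **96**, 168001 (2006).

[3] T. Weinhart, R. Hartkamp, A. R. Thornton, and S. Luding, Phys. Fluids **25**, 070605 (2013).

[4] W. G. Ellenbroek, M. van Hecke, and W. van Saarloos, Phys. Rev. E **80**, 061307 (2009).

[5] S. Henkes and B. Chakraborty, Phys. Rev. E **79**, 061301 (2009); A. Lemaître, J. Chem. Phys. **149**, 104107 (2018).

[6] A. Lemaître, C. Mondal, I. Procaccia, S. Roy, Y. Wang, and J. Zhang, Phys. Rev. Lett. **126**, 075501 (2021); J. Shang, J. Zhang, and I. Procaccia, arXiv:2603.08363.

[7] P. Acharya, S. Sengupta, B. Chakraborty, and K. Ramola, Phys. Rev. Lett. **124**, 168004 (2020); R. Maharana and K. Ramola, arXiv:2312.09555.

[8] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011), building on unpublished work of A. Naddaf and T. Spencer; N. Clozeau and A. Gloria, arXiv:2104.04263.

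[9] P. Bella, J. Fischer, M. Josien, and C. Raithel, arXiv:2403.12911; arXiv:2604.01209.

[10] J. G. Conlon, A. Giunti, and F. Otto, arXiv:1602.05625. See also T. Delmotte and J.-D. Deuschel, Probab. Theory Relat. Fields **133**, 358 (2005); J. G. Conlon and M. Dabkowski, arXiv:2610.01656.

[11] S. Haberland, P. Jaap, S. Neukamm, O. Sander, and M. Varga, arXiv:2209.12509.

[12] J.-N. Roux, Phys. Rev. E **61**, 6802 (2000).

[13] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[14] M. Bebendorf and W. Hackbusch, Numer. Math. **95**, 1 (2003).

[15] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chaps. 3 and 5.

[16] J.-B. Baillon and G. Haddad, Israel J. Math. **26**, 137 (1977).

[17] J. H. Snoeijer, T. J. H. Vlugt, M. van Hecke, and W. van Saarloos, Phys. Rev. Lett. **92**, 054302 (2004).

[18] L. A. Caffarelli, Commun. Math. Phys. **214**, 547 (2000).

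[19] B. P. Tighe, J. E. S. Socolar, D. G. Schaeffer, W. G. Mitchener, and M. L. Huber, Phys. Rev. E **72**, 031306 (2005).
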